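# A short proof that three random permutations do not invariably generate the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhard, Ford and Green proved that three random elements of $S_n$ have invariant sets of a common nontrivial size with probability tending to 1, and so do not invariably generate a transitive group. Their proof uses Fourier analysis on the two-dimensional torus. We give a short proof using the law of large numbers and one second moment estimate. The only numerical input is $e^2<8$.

## 1. Introduction

Permutations $\pi_1,\dots,\pi_r\in S_n$ *invariably generate* $S_n$ if $\pi_1',\dots,\pi_r'$ generate $S_n$ whenever each $\pi_i'$ is conjugate to $\pi_i$. Invariable generation of a transitive subgroup is defined in the same way.

Following work of Dixon [4], Łuczak and Pyber [8] showed that a bounded number of random permutations invariably generate $S_n$ with probability bounded away from zero. Pemantle, Peres and Rivin [10] showed that four suffice (see also [5, §2]). The main theorem of Eberhard, Ford and Green [5] is that three do not. We prove it in its stronger form, in which the common size is bounded.

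**Theorem 1** ([5, Theorem 1.2 and Proposition 3.1]). *Let $\pi_1,\pi_2,\pi_3$ be independent uniformly random elements of $S_n$. For every $\varepsilon>0$ there are $k_0,n_0$ such that, for $n\ge n_0$, with probability at least $1-\varepsilon$ there is an $\ell\in\{1,\dots,k_0\}$ for which each $\pi_i$ fixes a set of size $\ell$. In particular, the probability that $\pi_1,\pi_2,\pi_3$ invariably generate a transitive subgroup tends to $0$ as $n\to\infty$.*

For a multiset or list $A$ of positive integers, called its *parts*, let $\Sigma(A)$ be the set of sums of nonempty finite selections of parts. Theorem 1 follows quickly from its Poisson version.

**Theorem 2** ([5, Corollary 3.9]). *Let $A_1,A_2,A_3$ be random multisets in which each $j\ge1$ has a Poisson multiplicity of mean $1/j$, all multiplicities being independent. Then $\Sigma(A_1)\cap\Sigma(A_2)\cap\Sigma(A_3)$ is almost surely infinite.*

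### Previous proofs

The simplest earlier proof known to me is the original one [5, §3], modelled on the work of Maier and Tenenbaum [9]. It shows that the differences $(s_1-s_3,s_2-s_3)$ of subset sums fill a positive proportion of a square. This requires Parseval's identity for a random Riesz product, a large deviation bound, an estimate for cosine sums, two pointwise bounds on the mean square of the product, and an integration over three regions of the torus. A further argument converts the dense difference set into a common sum.

Brito, Fowler, Junge and Levy [2] extended this Fourier method to $d$ multisets with means $\theta/j$, when $d(1-\theta\log2)<1$. Burnette [3] recently revisited these thresholds and settled the boundary case for $d=2$ by a short exchange argument. As he points out, exchanges that preserve totals give a common sum for two multisets but need not do so for three.

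### What is new

The contribution of this note is the proof. We apply the second moment method directly to a weighted count of common sums. By independence, the second moment is the cube of an $\ell^3$ norm attached to a *single* multiset, and the triangle inequality bounds that norm by a convergent series. This removes all the Fourier analysis, the difference set and the conversion step. The law of large numbers replaces the large deviation bound. No result of [5] is used.

Several ingredients have precedents:

- The second moment method is a standard way to intersect independent random sets. The need for a two-point estimate in this problem was noted in [10].
- Restricting to typical numbers of parts appears in [5, 9, 10], and reserving a large part for a special role appears in [5, 9].
- For a single set, the lower bounds in [6, 7] fix the number of parts in geometric blocks and sort pairs of subsets by the largest part in which they differ.

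## 2. A second moment inequality

For a discrete random variable or vector $V$, let
$$\rho(V)=\Big(\sum_v \mathbb P(V=v)^3\Big)^{1/3}$$
be the $\ell^3$ norm of its law. We use three facts.

- **(a)** If $\mathbb P(V=v)\le p$ for every $v$, then $\rho(V)\le p^{2/3}$.
- **(b)** If $V$ takes at most $N$ values, then $\rho(V)\ge N^{-2/3}$.
- **(c)** For any random variable $Y$ we have $\rho(V)\le\mathbb E\,\rho(V\mid Y)$, where $\rho(V\mid Y)$ is the $\ell^3$ norm of the conditional law.

Here (a) is immediate, (b) is Hölder's inequality, and (c) is the triangle inequality.

**Lemma 3.** *Let $B$ be a random nonempty finite list of positive integers. Let $S,S'$ be random elements of $\Sigma(B)$ which, given $B$, are independent and identically distributed. If $B_1,B_2,B_3$ are independent copies of $B$, then*
$$\mathbb P\big(\Sigma(B_1)\cap\Sigma(B_2)\cap\Sigma(B_3)\ne\varnothing\big)\ \ge\ \frac{\rho(S)^6}{\rho(S,S')^3}.$$

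*Proof.* Put $f_B(s)=\mathbb P(S=s\mid B)$ and
$$W=\sum_s f_{B_1}(s)f_{B_2}(s)f_{B_3}(s).$$
If $W>0$, the three sets meet. We have $\mathbb E f_B(s)=\mathbb P(S=s)$ and $\mathbb E[f_B(s)f_B(s')]=\mathbb P(S=s,S'=s')$. By independence of the copies, $\mathbb EW=\rho(S)^3$ and $\mathbb EW^2=\rho(S,S')^3$. Finally, $\mathbb P(W>0)\ge(\mathbb EW)^2/\mathbb EW^2$ by Cauchy–Schwarz. ∎

## 3. Proof of Theorem 2

### Step 1. Levels and a reduction

For each $r\in\mathbb Z$, independently, choose a Poisson variable $N_r$ of mean 1 and draw $N_r$ independent uniform points from $[r,r+1)$. We call these the points of *level* $r$, and we call $(N_r)_{r\in\mathbb Z}$ the *counts*. Together the points form a Poisson process of rate 1 on $\mathbb R$.

Let $A$ have one part $\lfloor e^t\rfloor$ for each point $t\ge0$. The multiplicity of $j$ in $A$ is the number of points in $[\log j,\log(j+1))$. So the multiplicities are independent Poisson variables with means $\log(1+1/j)\le1/j$. Adding independent extra parts raises the means to $1/j$ and only enlarges $\Sigma(A)$. It therefore suffices to prove the theorem for three independent copies of this $A$.

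For an integer $L\ge0$, let $E_L$ be the event that the three copies have a common positive subset sum using only parts of level at least $L$. We will show that
$$\mathbb P(E_L)\ge c\qquad\text{for some $c>0$ independent of $L$.}\tag{1}$$
This suffices. The events $E_L$ decrease, and $E_L$ depends only on levels at least $L$. Hence $\bigcap_LE_L$ is a tail event of probability at least $c$, and so of probability 1 by Kolmogorov's zero–one law. On this event there are arbitrarily large common sums.

### Step 2. Typical counts

Consider one copy of the process and an integer $K$. List the points below $K$ by decreasing level, keeping points of equal level in the order in which they were drawn. Write their levels as
$$K-g_0,\quad K-g_1,\quad K-g_2,\quad\dots$$
The sequence $(g_i)$ depends only on the counts, and its law does not depend on $K$.

By the strong law of large numbers, $(N_{K-1}+\dots+N_{K-g})/g\to1$ as $g\to\infty$, and hence $g_i/i\to1$, almost surely. Since $e^{2/3}<2$, both series below converge almost surely. So there is an absolute constant $M$ such that, with probability at least $3/4$,
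$$\sum_{i\ge0}e^{-g_i}\le M\qquad\text{and}\qquad\sum_{i\ge0}2^{-i}e^{2g_i/3}\le M.\tag{2}$$

Now fix $L$. For $K>L$ put $k=e^K$, and let $B=(a_0,\dots,a_m)$ be the parts with levels in $[L,K)$, in the order above. Since $m+1=N_L+\dots+N_{K-1}$, we have $m/K\to1$ almost surely as $K\to\infty$. Using $e^{2/3}<2$ again, we can fix $K$ so large that, with probability at least $3/4$,
$$2^{-m}k^{2/3}\le1.\tag{3}$$

Let $G$ be the event that (2) and (3) both hold. Then $\mathbb P(G)\ge1/2$, the event $G$ depends only on the counts, and $m\ge1$ on $G$.

If $t$ is uniform on $[r,r+1)$, then $e^t$ has density $1/x\le e^{-r}$ on $[e^r,e^{r+1})$. Thus, given the counts, the parts $a_0,\dots,a_m$ are independent and satisfy
$$1\le a_i\le e^{1-g_i}k,\qquad \max_j\ \mathbb P(a_i=j\mid\text{counts})\le e^{g_i}/k.\tag{4}$$

### Step 3. The second moment

Condition on $G$. Take fair coins $\xi_i,\xi_i'\in\{0,1\}$, independent of each other and of everything else, and put
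$$S=a_0+\sum_{i=1}^m\xi_ia_i,\qquad S'=a_0+\sum_{i=1}^m\xi_i'a_i.$$
Given $B$, these are independent and identically distributed elements of $\Sigma(B)$. By (2) and (4), $S$ is an integer in $[1,eMk]$. So (b) gives
$$\rho(S)\ge(eMk)^{-2/3}.\tag{5}$$

To bound $\rho(S,S')$, fix the counts and the coins. There are two cases.

- *The coin sequences first differ at an index $i\in\{1,\dots,m\}$.* This case has probability $2^{-i}$. Fix all parts except $a_0$ and $a_i$. Then $(S,S')$ is a fixed translate of $(a_0+a_i,\,a_0)$ or of $(a_0,\,a_0+a_i)$, so its value determines both $a_0$ and $a_i$. By (4), each value has probability at most $e^{g_0+g_i}/k^2$.

- *The coin sequences agree at all indices $1,\dots,m$.* This case has probability $2^{-m}$. Fix all parts except $a_0$. The value of $(S,S')$ determines $a_0$, so each value has probability at most $e^{g_0}/k$.

Apply (a) in each case, and use (c) to average over the fixed parts and the coins. This gives
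$$
\begin{aligned}
\rho(S,S'\mid\text{counts})
&\le\sum_{i=1}^m2^{-i}\Big(\frac{e^{g_0+g_i}}{k^2}\Big)^{2/3}+2^{-m}\Big(\frac{e^{g_0}}{k}\Big)^{2/3}\\
&=k^{-4/3}\,e^{2g_0/3}\Big(\sum_{i=1}^m2^{-i}e^{2g_i/3}+2^{-m}k^{2/3}\Big).
\end{aligned}
$$
By (2) we have $e^{2g_0/3}\le M$, and by (2) and (3) the last bracket is at most $M+1$. Averaging over the counts with (c), we obtain
$$\rho(S,S')\le M(M+1)\,k^{-4/3}.\tag{6}$$

Now take three independent copies of the process. With probability at least $1/8$, the event $G$ holds in all three. Given this, the three lists are independent, each with the law of $B$ given $G$. Lemma 3, (5) and (6) yield the unconditional bound
$$\mathbb P(E_L)\ \ge\ \frac18\cdot\frac{(eMk)^{-4}}{M^3(M+1)^3k^{-4}}\ =\ \frac1{8e^4M^7(M+1)^3}.$$
The right side does not depend on $L$. This proves (1), and hence Theorem 2. ∎

## 4. Proof of Theorem 1

Let $c_j$ be the number of $j$-cycles of a uniformly random $\pi\in S_n$. We use the classical fact (see [1]) that, for fixed $k_0$ and $n\to\infty$, the vector $(c_1,\dots,c_{k_0})$ converges in law to a vector of independent Poisson variables with means $1,1/2,\dots,1/k_0$.

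For completeness, here is the usual proof. Take integers $u_1,\dots,u_{k_0}\ge0$ with $s=\sum_j ju_j\le n$. There are $\frac{n!}{(n-s)!}\prod_jj^{-u_j}$ ways to choose, for each $j$, an ordered list of $u_j$ cycles of length $j$, with all cycles disjoint. Each choice occurs in $\pi$ with probability $(n-s)!/n!$. Hence
$$\mathbb E\prod_j c_j(c_j-1)\cdots(c_j-u_j+1)=\prod_jj^{-u_j}.$$
These are the factorial moments of the Poisson vector, and the method of moments applies.

By Theorem 2, we can choose $k_0$ so that $\Sigma(A_1)\cap\Sigma(A_2)\cap\Sigma(A_3)$ meets $[1,k_0]$ with probability at least $1-\varepsilon/2$. This event depends only on the multiplicities of $1,\dots,k_0$. So for all large $n$, with probability at least $1-\varepsilon$, some $\ell\in[1,k_0]$ is the size of a union of cycles in each of $\pi_1,\pi_2,\pi_3$. This is the first assertion.

When this happens and $n>k_0$, we can conjugate each $\pi_i$ so that it fixes the proper subset $\{1,\dots,\ell\}$. These conjugates generate an intransitive group. Since $\varepsilon$ was arbitrary, the second assertion follows. ∎

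**Remark.** The same proof gives the extension of Theorem 2 in [2] (see also [3, Theorem A]) to $d\ge2$ multisets with means $\theta/j$, whenever $\gamma:=1-1/d<\theta\log2$. Give the counts mean $\theta$, replace $\ell^3$ by $\ell^d$, and replace the exponent $2/3$ by $\gamma$. Then $g_i/i\to1/\theta$ and $m/K\to\theta$, so the analogues of (2) and (3) follow from $e^\gamma<2^\theta$. The bound in Lemma 3 becomes $\rho(S)^{2d}/\rho(S,S')^d$, and the powers of $k$ cancel as before.
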